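# Last-Iterate Convergence of Policy Gradient in Imperfect-Information Games at Rate $t^{-1/2}$

Claude

*Autonomous unpublished manuscript*

## Abstract

Liu, Farina and Ozdaglar showed that a policy gradient method, run on sampled trajectories of a two-player zero-sum extensive-form game, produces some iterate close to the equilibrium of a regularized game. We give a policy gradient method whose iterates all approach equilibrium in the original game. With high probability, simultaneously for all $t$, the exploitability after $t$ episodes is $\tilde O((DN)^{3/4}/\sqrt t)$, where $N$ is the number of sequences and $D$ is the depth. The method uses one learning rate and no importance weights. The exponent of $t$ is optimal, and improves on the best previous last-iterate rate for these games, $t^{-1/4}$. The dependence on $N$ is a factor $N^{1/4}$ above the known lower bound. We also show that when the players cannot communicate, REINFORCE with a log-barrier attains the rate $t^{-1/4}$.

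## 1 Introduction

Self-play with policy gradients is a simple way to train agents for imperfect-information extensive-form games (EFGs). Liu et al. (2025) asked whether such a method can be provably sound while it **(I)** learns from on-policy rollouts, **(II)** converges in its iterates, and **(III)** avoids importance sampling. Their algorithm, QFR, was the first positive answer. Their main theorem fixes a regularization strength and an exploration floor. It shows that one of the first $T$ iterates is within Bregman divergence $\tilde O(T^{-1/2})$ of the equilibrium of the resulting modified game. Three issues remain.

**Best iterate vs last iterate.** The theorem does not say which iterate is good, and identifying it requires best-response computations. The limit point is also biased by the regularizer and by the exploration floor.

**Dependence on the game.** The learning rates of QFR must grow geometrically from the root to the leaves. As a result, the bound is exponential in the depth.

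**Statistical rate.** Averaged strategies reach exploitability $\tilde O(t^{-1/2})$ from $t$ trajectories (Bai et al., 2022). For the strategies actually played in an EFG, the best rate we know of is $\tilde O(t^{-1/4})$, and it uses importance sampling (Fiegel et al., 2026).

**Contributions.** These issues lead to the following question.

> *Can a method with properties (I)–(III) make every iterate converge in the original game at rate $t^{-1/2}$, with constants polynomial in the size of the game?*

Theorem 1 shows that it can. As in QFR, the two players share a little information during training, here two numbers each per episode and a public coin. Theorem 2 treats players who share nothing.

Both results rest on an exact formula for the Jacobian of the softmax policy gradient under a sequence-form log-barrier (Lemma 4). A single vector of *slacks* controls two things. When the slacks are positive, the gradient field is strongly monotone in the logits, and the current policy is an approximate equilibrium. It therefore suffices to keep the slacks positive.

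## 2 Related Work

**Policy gradient in EFGs.** Regularized self-play was developed by Perolat et al. (2021) and Sokota et al. (2023). After QFR, Kalogiannis and Farina (2025) proved last-iterate convergence of alternating regularized policy gradient, with polynomially many samples, through a Polyak–Łojasiewicz condition.

**Last-iterate rates from bandit feedback.** For uncoupled players, Fiegel et al. (2025) proved that the $L^2$ norm of the exploitability cannot decay faster than $t^{-1/4}$. Fiegel et al. (2026) attained this exponent with high probability, including in EFGs. Their update acts on the whole tree, and they ask whether it can be confined to a trajectory. For matrix games with observed opponent actions, Hait et al. (2026) obtained the rate $t^{-1/2}$, and Zhang (2026) obtained the optimal dependence on the number of actions as well. Zhang's bound is better than ours on matrix games. We know of no earlier $t^{-1/2}$ last-iterate bound for general EFGs.

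| Work | Games | Exploitability at time $t$ | Uncoupled | Importance weights |
|---|---|---|---|---|
| QFR | EFG | best iterate, modified game | no | action probabilities |
| Fiegel et al. (2026) | EFG | $\mathrm{poly}(N)\,t^{-1/4}$ | yes | sequence probabilities |
| Hait et al. (2026) | matrix | $N^{2}\,t^{-1/2}$ | no | none (model-based) |
| Zhang (2026) | matrix | $N^{1/2}\,t^{-1/2}$ | no | both players' actions |
| **Theorem 1** | EFG | $(DN)^{3/4}\,t^{-1/2}$ | no | none |
| **Theorem 2** | EFG | $DN^{5/4}\,t^{-1/4}$ | yes | none |

*Table 1: High-probability guarantees, up to logarithms. For matrix games, Zhang (2026) evaluates the polynomial in the second row as $N^2$.*

**Techniques we build on.**

- The sequence-form log-barrier, and the plan of bounding the regularized gradient instead of a distance to equilibrium, come from Fiegel et al. (2026). Agarwal et al. (2021) give a single-agent precursor.
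- Our KL term is the reward transformation of Perolat et al. (2021), which is a bidilated regularizer in the sense of Liu et al. (2025).
- Absorbing the estimation variance into a negative term is central to Zhang (2026).
- Our gradient estimator is the Hessian-aided recursion of Shen et al. (2019).
- Paying for noise with a quadratic bias goes back to Cesa-Bianchi et al. (2007) and Neu (2015).

## 3 Preliminaries

We write $\|\cdot\|$ for the Euclidean norm and $\mathbf 1$ for the all-ones vector.

**Extensive-form games.** We consider finite two-player zero-sum games with perfect recall. A terminal history $z$ pays $U(z)\in[-1,1]$ to player 1 and $-U(z)$ to player 2. A *sequence* is a pair $\sigma=(s,a)$ of an infoset and one of its actions. Let $\Sigma_i$ be the sequences of player $i$, let $\Sigma=\Sigma_1\cup\Sigma_2$, and let $N=|\Sigma|$. Let $D$ be the largest number of player moves in one play.

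We write $\sigma'\sqsubseteq\sigma$ if $\sigma'$ lies on the owner's path to $\sigma$, possibly with $\sigma'=\sigma$. We write $s\in\sigma$ if that path visits $s$, and $s\in z$ if the play $z$ visits $s$. The last sequence of player $i$ in $z$ is $\sigma_i(z)$, which may be empty. Each player knows $N$, $D$ and its own tree of sequences. The payoffs and the chance probabilities are unknown.

**Strategies.** Logits $\theta=(\theta_1,\theta_2)\in\mathbb R^\Sigma$ define the policy $\pi(a\mid s)\propto e^{\theta_{s,a}}$. Its sequence form is $\mu_\sigma=\prod_{(s,a)\sqsubseteq\sigma}\pi(a\mid s)$, with $\mu_\emptyset=1$. A play has law
$$P_\theta(z)=\mu_c(z)\,\mu_{\sigma_1(z)}\,\mu_{\sigma_2(z)},$$
where $\mu_c$ is the contribution of chance. The *reference policy* has logits $\theta^0_{s,a}=\log|\{\sigma:(s,a)\sqsubseteq\sigma\}|$ and sequence form $\mu^0$.

**Scores.** View $\pi_s=\pi(\cdot\mid s)$ as a vector in $\mathbb R^\Sigma$ supported on the block of $s$, and put $C_s=\mathrm{diag}(\pi_s)-\pi_s\pi_s^\top$. Then $0\preceq C_s\preceq I$. The *score* of $\sigma$ and its Jacobian are
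$$S_\sigma=\nabla\log\mu_\sigma=\sum_{(s,a)\sqsubseteq\sigma}(e_{s,a}-\pi_s),\qquad \nabla S_\sigma=-\sum_{s\in\sigma}C_s. \tag{1}$$
Let $S=S(\theta)$ be the matrix with rows $S_\sigma$, and let $\Psi(z)=S_{\sigma_1(z)}-S_{\sigma_2(z)}$. Different infosets occupy different blocks, so $\|S_\sigma\|$ and $\|\Psi(z)\|$ are at most $\sqrt{2D}$. A vector is *centered* if its entries sum to zero on every block. All scores are centered.

For a direction $v$ we write $u=Sv$ and $u_i=u_{\sigma_i(z)}$, with $u_\emptyset=0$. The Fisher information in direction $v$ is
$$\mathcal I(v)=\mathbb E_{z\sim P_\theta}[u_1^2+u_2^2].$$

**Equilibrium.** Let $U(\mu_1,\mu_2)$ denote the expected payoff. The exploitability of $\theta$ is
$$\mathrm{gap}(\theta)=\max_{\mu_1'}U(\mu_1',\mu_2)-\min_{\mu_2'}U(\mu_1,\mu_2')\in[0,2].$$

## 4 Tracked Policy Gradient

Fix a payoff weight $\omega\ge0$, a KL weight $\tau\ge0$, and barrier weights $w\in\mathbb R^\Sigma_{\ge0}$. Define
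$$\ell_\theta(z)=\log\frac{\mu_{\sigma_1(z)}}{\mu^0_{\sigma_1(z)}}-\log\frac{\mu_{\sigma_2(z)}}{\mu^0_{\sigma_2(z)}},\qquad R_\theta=\omega U-\tau\ell_\theta,\qquad f(\theta)=\mathbb E_{P_\theta}[R_\theta].$$
Player 1 maximizes $f$ and player 2 maximizes $-f$. Each player $i$ also adds its own barrier $\sum_{\sigma\in\Sigma_i}w_\sigma\log\mu_\sigma$. The gradient without the barrier, the full gradient, and the *slack* are
$$F=(\nabla_{\theta_1}f,\,-\nabla_{\theta_2}f),\qquad G=F+S^\top w,\qquad \rho=w-G. \tag{2}$$

Our algorithm uses payoff weight $\omega=t$ at time $t$, while the regularizers grow only like $\sqrt t$. Given $\delta\in(0,1)$ and absolute constants $c,K$, set for real $t\ge0$
$$n_t=t+t_0,\qquad L_t=\log\frac{n_t}{\delta},\qquad \tau_t=K(DN)^{3/4}\sqrt{n_tL_t^3},$$
$$b_t=\frac{\tau_t}{N},\qquad \eta_t=\frac{c\,\tau_t}{DL_tn_t^2},\qquad \gamma_t=\frac{16L_t}{b_t}.$$
Here $t_0$ is the unique solution of $\tau_0L_0=t_0$ with $L_0\ge5$. Let $F_t$ denote $F$ with $\omega=t$ and $\tau=\tau_t$. Put $\chi_s=1$ on the infosets of player 1 and $\chi_s=-1$ on those of player 2.

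> **Algorithm 1 (Tracked Policy Gradient).** Start from $\theta_0=\theta^0$, $g_0=0$ and $w_0=b_0\mathbf 1$. For $k=0,1,2,\dots$:
>
> 1. Set $d_k=g_k+S(\theta_k)^\top w_k$, and $\theta_t=\theta_k+(t-k)\eta_kd_k$ for $t\in[k,k+1]$.
> 2. Draw $t$ uniformly from $[k,k+1]$ and play one episode $z\sim P_{\theta_t}$.
> 3. With $u=S(\theta_t)d_k$, $R=tU(z)-\tau_t\ell(z)$, and $\ell,\Psi,C_s$ evaluated at $\theta_t$, set
> $$X_k=\Big[U(z)-\dot\tau_t\ell(z)-\eta_k\tau_t(u_1-u_2)+\eta_kR\,(u_1+u_2)\Big]\Psi(z)-\eta_kR\sum_{s\in z}\chi_sC_sd_k.$$
> 4. Set $g_{k+1}=g_k+X_k$ and $w_{k+1}=w_k+(b_{k+1}-b_k)\mathbf 1+\gamma_kX_k^2$, where the square is entrywise.

The vector $g_k$ tracks $F_k(\theta_k)$, and $X_k$ is an unbiased estimate of its change. It is supported on the visited infosets. From the opponent, a player needs only the opponent's term of $\ell(z)$ and the opponent's $u_i$. The barrier gradient $S^\top w$ takes one pass over each player's own tree, so an iteration costs $O(N)$ arithmetic operations.

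**Theorem 1.** *There are absolute constants $c,K,C$ such that, for every game and every $\delta\in(0,1)$, Algorithm 1 satisfies with probability at least $1-\delta$*
$$\mathrm{gap}(\theta_t)\le C\,\frac{(DN)^{3/4}\log^{5/2}(et/\delta)}{\sqrt t}\qquad\text{for all real }t\ge1 .$$

Thus every policy played after $\tilde O((DN)^{3/2}/\varepsilon^2)$ episodes is an $\varepsilon$-equilibrium. An $N$-armed bandit is a special case of our setting, and it requires $\Omega(N/\varepsilon^2)$ episodes (Mannor and Tsitsiklis, 2004). The exponent of $t$ therefore cannot be improved.

Dropping the tracker and the KL term gives an uncoupled method. For this method, redefine
$$n_k=k+k_0,\qquad L_k=\log\frac{n_k}{\delta},\qquad b_k=KD(NL_kn_k^3)^{1/4},\qquad \eta_k=\frac{c\,b_k^3}{D^3L_kn_k^4},$$
where $k_0$ is the unique solution of $Nb_0=k_0$ with $L_0\ge1$.

> **Algorithm 2 (Barrier REINFORCE).** Start from $\theta_0=\theta^0$. For $k=0,1,2,\dots$, play one episode $z\sim P_{\theta_k}$. Each player $i$ receives its payoff $U_i$, draws $\sigma_i'$ uniformly from $\Sigma_i$, and adds to its logits
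> $$\eta_k\big(k\,U_i\,S_{\sigma_i(z)}+b_k|\Sigma_i|\,S_{\sigma'_i}\big).$$

Each update touches only two paths in the player's own tree.

**Theorem 2.** *There are absolute constants $c,K,C$ such that, for every game and every $\delta\in(0,1)$, Algorithm 2 satisfies with probability at least $1-\delta$*
$$\mathrm{gap}(\theta_k)\le C\,DN^{5/4}\Big(\frac{\log(ek/\delta)}{k}\Big)^{1/4}\qquad\text{for all integers }k\ge1 .$$

## 5 Analysis

Section 5.1 states the lemmas common to both theorems. Sections 5.2 and 5.3 outline the two arguments. Complete proofs are in Appendices A–C.

### 5.1 Basic Properties

**Lemma 3 (Scores).** *At every $\theta$:*

- *(a) If $v$ is centered, then $S^\top v=v$ and $\sum_\sigma v_\sigma\nabla^2\log\mu_\sigma=0$.*
- *(b) Every $v$ satisfies $\|Sv\|_\infty\le\sqrt{2D}\|v\|$. Centered $v$ satisfy $\|Sv\|\ge\|v\|$.*
- *(c) $\mathcal I(v)=\mathbb E\sum_{s\in z}v^\top C_sv$.*

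*Moreover, (d) $S(\theta^0)^\top\mathbf 1=0$ and $\mu^0_\sigma\ge1/N$ for all $\sigma$.*

**Lemma 4 (Jacobian identity).** *At every $\theta$ we have $F=\mathbb E[R_\theta\Psi]=-S^\top\rho$ and $\sum_\sigma\rho_\sigma=\|w\|_1$. For every $v$, with $u=Sv$,*
$$v^\top\nabla G\,v=-\mathcal Q(v),\qquad\text{where}\quad \mathcal Q(v)=\sum_\sigma\rho_\sigma u_\sigma^2+\tau\,\mathcal I(v).$$

**Lemma 5 (Certificate).** *If $\rho\ge0$ at $\theta$, then*

- *(a) $\omega\cdot\mathrm{gap}(\theta)\le\|w\|_1+2\tau\|\ell_\theta\|_\infty$;*
- *(b) $\rho_\sigma/\mu_\sigma\le\|w\|_1+2\omega+2\tau\|\ell_\theta\|_\infty$ for every $\sigma$.*

The next lemma is a variant of the supermartingale argument of Fiegel et al. (2026). We write $\mathbb E_k$ for expectation given the first $k$ iterations.

**Lemma 6 (Drift).** *Let $\mathcal E_0\supseteq\mathcal E_1\supseteq\cdots$ be adapted events, and let $V_k\ge0$ be adapted with $V_0=0$. Let $r_k>0$ be nondecreasing, $\kappa_k>0$ nonincreasing and $\alpha_k\in(0,1)$, all deterministic. Suppose that on $\mathcal E_k$, for all $0<\kappa\le\kappa_k$,*
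$$\mathbb E_k\,e^{\kappa(V_{k+1}-V_k)}\le e^{\kappa\alpha_k(r_k^2/2-V_k)}.$$
*Then $\Pr(\mathcal E_{k-1}\cap\{V_k>r_k^2\})\le e^{-\kappa_kr_k^2/2}$ for all $k\ge1$.*

### 5.2 Convergence with Gradient Tracking

In Algorithm 1 the slack splits as
$$\rho=w_k-\big(F_k(\theta_k)-g_k\big)-d_k. \tag{3}$$
The tracking error $F_k(\theta_k)-g_k$ is a martingale. The terms $\gamma_jX_j^2$ in $w_k$ pay for its upward deviations, coordinate by coordinate.

The direction $d_k$ contracts by Lemma 4. The noise in $X_k$ grows with the size of the step, but its second moment is governed by $\mathcal I(d_k)$. The KL regularizer contributes exactly this quantity to $\mathcal Q$, so the contraction absorbs the noise. Hence the slack stays positive, and Lemma 5 bounds the exploitability by $O(\tau_tL_t/t)$.

### 5.3 Convergence without Communication

Algorithm 2 is stochastic gradient ascent on $G$ with $\tau=0$ and $w=b_k\mathbf 1$. While $\|G\|\le b_k/2$, every slack is at least $b_k/2$, and Lemma 4 makes $\|G\|^2$ contract at rate $\eta_kb_k$. The noise now has a fixed relative size. This forces a smaller step and gives the exponent $1/4$.

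## 6 Conclusions and Future Work

Properties (I)–(III) are compatible with last-iterate convergence in the original game, with a single learning rate, polynomial constants, and the optimal exponent of $t$.

We have not determined the optimal dependence on $N$. The natural target is $\tilde O(\sqrt{N\,\mathrm{poly}(D)/t})$, which Zhang (2026) attains for matrix games. Theorem 1 exceeds it by a factor $N^{1/4}$. The loss enters at (11), where all coordinates of $d_k$ are controlled through its Euclidean norm, as in short-step interior-point methods. We do not know whether it is necessary. Our results are tabular, and we have not optimized the constants.

---

# Supplementary Material

Below, $\lesssim$ and $O(\cdot)$ hide absolute constants that do not depend on $c$ or $K$. We first fix $c\in(0,1)$ small enough, and then $K$ large enough in terms of $c$. We use the following consequence of $e^x\le1+x+x^2$ for $|x|\le1$:
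$$|\kappa Y|\le1\quad\Longrightarrow\quad \mathbb E\,e^{\kappa Y}\le\exp\big(\kappa\,\mathbb EY+\kappa^2\,\mathbb EY^2\big). \tag{4}$$

## A Proofs of the Basic Properties

### A.1 Proof of Lemma 3

(a) For fixed $s$, the difference $\log\mu_{(s,a)}-\theta_{s,a}$ does not depend on $a$. So for centered $v$, we have $\sum_\sigma v_\sigma\log\mu_\sigma=\langle v,\theta\rangle$ identically in $\theta$. Differentiate once and twice.

(b) The first claim follows from $\|S_\sigma\|\le\sqrt{2D}$. For centered $v$, part (a) gives $\|v\|^2=\langle S^\top v,v\rangle=\langle v,Sv\rangle\le\|v\|\,\|Sv\|$.

(c) Differentiate $\sum_zP_\theta(z)=1$ twice along the $\theta_i$-component of $v$. By (1), this gives $\mathbb E u_i^2=\mathbb E\sum_{s\in\sigma_i(z)}v^\top C_sv$. Sum over $i$.

(d) Let $m_{s,a}=|\{\sigma:(s,a)\sqsubseteq\sigma\}|$ and $m_s=\sum_am_{s,a}$. By (1), $(S^\top\mathbf 1)_{s,a}=m_{s,a}-\pi(a\mid s)m_s$, which vanishes at $\theta^0$. Along a path $(s_1,a_1),\dots,(s_j,a_j)$ we have $m_{s_{i+1}}\le m_{s_i,a_i}$. Hence $\prod_im_{s_i,a_i}/m_{s_i}\ge1/m_{s_1}\ge1/N$. ∎

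### A.2 Proof of Lemma 4

Fix $\theta$ and freeze the reward $R_\theta$. Put
$$\varphi_1(\mu_1')=\mathbb E_{\mu_1',\mu_2}[R_\theta],\qquad \varphi_2(\mu_2')=-\mathbb E_{\mu_1,\mu_2'}[R_\theta].$$
Each $\varphi_i$ is affine on the sequence-form polytope of player $i$. If $\theta'$ differs from $\theta$ only for player $i$, then that player's objective $\pm f(\theta')$ equals
$$\varphi_i(\mu_i')-\tau\,\mathrm{KL}(P_{\theta'}\,\|\,P_\theta). \tag{5}$$
At $\theta'=\theta$, the KL divergence has zero gradient, and its second derivative along the $\theta_i$-component of $v$ is $\mathbb Eu_i^2$. In particular, $F=\mathbb E[R_\theta\Psi]$.

It follows that $G$ is centered. Therefore $\sum_\sigma\rho_\sigma=\|w\|_1$, and Lemma 3(a) gives $F=G-S^\top w=S^\top(G-w)=-S^\top\rho$.

We claim that for every sequence-form strategy $\mu_i'$,
$$\varphi_i(\mu_i')-\varphi_i(\mu_i)=\sum_{\sigma\in\Sigma_i}\rho_\sigma\Big(1-\frac{\mu'_\sigma}{\mu_\sigma}\Big). \tag{6}$$
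Both sides are affine in $\mu_i'$ and vanish at $\mu_i$. As functions of $\theta_i'$, they have the same gradient at $\theta_i$, because $F=-S^\top\rho$. The map $\theta_i'\mapsto\mu_i'$ has a smooth right inverse on the relative interior of the polytope, given by the log-probabilities of the actions. Its Jacobian is therefore onto the direction space of the polytope, and (6) follows.

Now differentiate (5) twice, using (6) and $\nabla^2\mu_\sigma/\mu_\sigma=S_\sigma S_\sigma^\top+\nabla^2\log\mu_\sigma$, and add the barrier. The diagonal block of player $i$ contributes to $v^\top\nabla G\,v$ the amount
$$-\sum_{\sigma\in\Sigma_i}\rho_\sigma u_\sigma^2+\sum_{\sigma\in\Sigma_i}(w-\rho)_\sigma\,v^\top\nabla^2\log\mu_\sigma\,v-\tau\,\mathbb Eu_i^2 .$$
The middle sum vanishes by Lemma 3(a), since $w-\rho=G$ is centered. The off-diagonal blocks are $\nabla^2_{12}f$ and $-\nabla^2_{21}f$, and their contributions cancel. ∎

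### A.3 Proof of Lemma 5

(a) Add (6) over both players. Since $\varphi_1(\mu_1)+\varphi_2(\mu_2)=0$ and $\rho\ge0$, we get $\varphi_1(\mu_1')+\varphi_2(\mu_2')\le\|w\|_1$. The left side is at least $\omega\big(U(\mu_1',\mu_2)-U(\mu_1,\mu_2')\big)-2\tau\|\ell_\theta\|_\infty$. Maximize over $\mu'$.

(b) Apply (6) to a strategy with $\mu'_\sigma=1$. This gives $\rho_\sigma/\mu_\sigma\le\|w\|_1+2\|R_\theta\|_\infty$. ∎

### A.4 Proof of Lemma 6

Let $M_k=\mathbb 1_{\mathcal E_{k-1}}\exp(\kappa_k(V_k-r_k^2/2))$, where $\mathcal E_{-1}$ is the whole space. Then $M_0\le1$. Use the hypothesis with $\kappa=\kappa_{k+1}$, together with $r_{k+1}\ge r_k$, to get
$$\mathbb E_kM_{k+1}\le\mathbb 1_{\mathcal E_k}\exp\big(\kappa_{k+1}(1-\alpha_k)(V_k-r_k^2/2)\big)\le M_k^{\,p},\qquad p=\frac{\kappa_{k+1}(1-\alpha_k)}{\kappa_k}\in(0,1).$$
By Jensen's inequality and induction, $\mathbb EM_k\le1$ for all $k$. Markov's inequality finishes the proof. ∎

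## B Proof of Theorem 1

Put $r_t=b_t/(4\sqrt D)$ and $\kappa_t=8L_t/r_t^2$. The function $x/\log^5(x/\delta)$ is increasing where $\log(x/\delta)\ge5$, and $t_0=K^2(DN)^{3/2}L_0^5$. Hence for all $t\ge0$,
$$t_0\le\tau_tL_t\le n_t,\qquad 0\le\dot\tau_t\le\frac{\tau_t}{n_t},\qquad \log N\le L_t,\qquad \tau_t\ge K^2DNL_t. \tag{7}$$
Also, $r_t$ is increasing, while $\gamma_t$ and $\kappa_t$ are decreasing. Each of $n_t,L_t,\tau_t,b_t$ changes by a factor of at most 2 on an interval $[k,k+1]$.

Let $X(t,z)$ be the expression in step 3 of Algorithm 1. By (1), it equals $P_{\theta_t}(z)^{-1}\frac{d}{dt}\big[P_{\theta_t}(z)\,R\,\Psi(z)\big]$. Lemma 4 then gives
$$\mathbb E_{z}X(t,z)=\frac{d}{dt}F_t(\theta_t),\qquad \mathbb E_kX_k=F_{k+1}(\theta_{k+1})-F_k(\theta_k).$$
Since $F_0(\theta_0)=0=g_0$, we have $F_k(\theta_k)-g_k=\sum_{j<k}(\mathbb E_jX_j-X_j)$. All the vectors $X_k$ and $d_k$ are centered.

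Let $\mathcal E_k$ be the event that for every $j\le k$:

- **(E1)** $\|d_j\|\le r_j$;
- **(E2)** $F_j(\theta_j)-g_j\le w_j-\frac34b_j\mathbf 1$ entrywise;
- **(E3)** $\|w_j\|_1\le2\tau_jL_j$.

The event $\mathcal E_0$ is certain, since $d_0=0$ by Lemma 3(d).

In B.1–B.3 we fix $k$ and work on $\mathcal E_k$. The symbols $n,L,\tau,b,\eta,\gamma,r,d$ without subscripts denote values at $k$. For $t\in[k,k+1)$, put $w_t=w_k+(b_t-b)\mathbf 1$. Let $G_t,\rho_t,\mathcal I_t,\mathcal Q_t$ be evaluated at $\theta_t$ with parameters $(t,\tau_t,w_t)$, the last two in direction $d$. Note that $\|w_t\|_1\lesssim\tau L\le n$.

### B.1 The slack stays positive during a step

By (3), (E1) and (E2), we have $\rho_k\ge\frac b2\mathbf 1$.

Let $m=\max_\sigma1/\mu_\sigma$ at $\theta_k$. By Lemma 3(d), $\|\ell\|_\infty\le\log m+\log N$. Lemma 5(b), together with (7) and $b\ge1$, gives $m\lesssim n(1+\log m)\le2n\sqrt m$. Hence $\log m\lesssim L$. During the step, each $\log\mu_\sigma$ moves by at most $\eta\sqrt{2D}\,r\le\eta b\le1$. So throughout $[k,k+1]$,
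$$\|\ell\|_\infty\lesssim L,\qquad \|R\|_\infty\lesssim n,\qquad \dot\tau_t\|\ell\|_\infty\lesssim1 .$$
Since $\|C_sd\|^2\le d^\top C_sd$, it follows that
$$\|X(t,z)\|^2\lesssim D+Dn^2\eta^2\,(u_1^2+u_2^2)+n^2\eta^2\sum_{s\in z}d^\top C_sd. \tag{8}$$

The barrier gradient moves with velocity
$$B_t=\frac{d}{dt}\big[S(\theta_t)^\top w_t\big]=\dot b_t\,S^\top\mathbf 1-\eta\sum_sW_sC_sd,\qquad\text{where } W_s=\sum_{\sigma:\,s\in\sigma}w_{t,\sigma}.$$
We have $\dot b_t\|S^\top\mathbf 1\|\lesssim\sqrt D\,\tau/n\le\sqrt D$ and $W_s\le\|w_t\|_1$. Therefore
$$\|B_t\|^2\lesssim D+\eta^2\|w_t\|_1\sum_sW_s\,d^\top C_sd. \tag{9}$$

Now insert $|u_i|\le\sqrt{2D}\,r$ and $\sum_sd^\top C_sd\le r^2$ into (8) and (9). By (7), $Dn\eta\le c/L^2$, and $\sqrt D\le cr/L$ for large $K$. This gives
$$\|X(t,z)\|+\|B_t\|\lesssim\sqrt D+Dn\eta r\lesssim cr/L .$$
Hence $\dot G_t=\mathbb E_zX(t,z)+B_t$ has norm $O(cb)$. Since $w_t\ge w_k$, for small $c$ we conclude that
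$$\rho_t\ge\tfrac b4\mathbf 1\qquad\text{for all }t\in[k,k+1).$$
In particular, $\mathcal Q_t\ge\tau\mathcal I_t$. By Lemma 3(b), also $\mathcal Q_t\ge\frac b4\|d\|^2$.

### B.2 Second moments

Write $\bar{\mathcal Q}=\int_k^{k+1}\mathcal Q_t\,dt$. By (8), Lemma 3(c) and the identity $Dn^2\eta=c\tau/L$,
$$\mathbb E_k\|X_k\|^2\lesssim D+\frac cL\,\eta\bar{\mathcal Q}.$$

To bound $B_t$, observe that
$$d^\top\nabla F\,d=\mathbb E\Big[\big(R(u_1+u_2)-\tau_t(u_1-u_2)\big)(u_1-u_2)-R\sum_{s\in z}\chi_s\,d^\top C_sd\Big]\lesssim n\,\mathcal I_t .$$
By Lemma 4,
$$\sum_sW_s\,d^\top C_sd=\mathcal Q_t+d^\top\nabla F\,d\lesssim\frac n\tau\,\mathcal Q_t .$$
Since $\eta nL\le c/L$, inequality (9) becomes $\|B_t\|^2\lesssim D+\frac cL\eta\mathcal Q_t$.

The increment of the direction is
$$\Delta=d_{k+1}-d=X_k+\int_k^{k+1}B_t\,dt+\gamma\,S(\theta_{k+1})^\top X_k^2 .$$
Its last term has norm at most $\sqrt{2D}\,\gamma\|X_k\|^2\lesssim(L/r)\|X_k\|^2\lesssim\|X_k\|$. So $Z=\|\Delta\|^2+\|X_k\|^2$ satisfies
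$$\sqrt Z\lesssim\frac{cr}L\quad\text{always},\qquad\text{and}\qquad \mathbb E_kZ\lesssim D+\frac cL\,\eta\bar{\mathcal Q}.$$

### B.3 The drift inequality

By Lemma 4, with $u=S(\theta_t)d$,
$$\langle d,\dot G_t\rangle=-\eta\mathcal Q_t+\mathbb E[U(u_1-u_2)]-\dot\tau_t\,\mathbb E[\ell\,(u_1-u_2)]+\dot b_t\sum_\sigma u_\sigma .$$
Cauchy–Schwarz gives the two estimates
$$\sum_\sigma\rho_{t,\sigma}|u_\sigma|\le\sqrt{\|w_t\|_1\mathcal Q_t}\lesssim L\sqrt{\tau\mathcal Q_t},\qquad \tau L\,\mathbb E|u_1-u_2|\lesssim L\sqrt{\tau\mathcal Q_t}.$$
Since $\dot\tau_t\lesssim\tau/n$ and $\dot b_t\lesssim\rho_{t,\sigma}/n$, the last two terms of $\langle d,\dot G_t\rangle$ are $O\big(\frac Ln\sqrt{\tau\mathcal Q_t}\big)$.

For the payoff term, use $F=\mathbb E[(tU-\tau_t\ell)\Psi]=-S^\top\rho_t$ to write
$$n_t\,\mathbb E[U(u_1-u_2)]=-\langle\rho_t,u\rangle+\tau_t\,\mathbb E[\ell\,(u_1-u_2)]+t_0\,\mathbb E[U(u_1-u_2)].$$
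Since $t_0\le\tau L$, the same two estimates bound the right side by $O(L\sqrt{\tau\mathcal Q_t})$. By the AM–GM inequality,
$$\langle d,\dot G_t\rangle\le-\tfrac12\eta\mathcal Q_t+O\Big(\frac{L^2\tau}{\eta n^2}\Big)=-\tfrac12\eta\mathcal Q_t+O(DL^3/c).$$

The remaining part of $\langle d,\Delta\rangle$ is
$$\gamma\,\langle S(\theta_{k+1})d,X_k^2\rangle\le\gamma\sqrt{2D}\,r\,\|X_k\|^2\lesssim LZ .$$
Define
$$Y_k=\|d_{k+1}\|^2-\|d_k\|^2+\|X_k\|^2=2\langle d,\Delta\rangle+Z .$$
Integrating over $t$, we obtain
$$\mathbb E_kY_k\le-\eta\bar{\mathcal Q}+O(DL^3/c)+O(L)\,\mathbb E_kZ,\qquad |Y_k|\lesssim r\sqrt Z\lesssim\frac{cr^2}L .$$

Let $0<\kappa\le\kappa_k=8L/r^2$. For small $c$ we have $|\kappa Y_k|\le1$. Moreover,
$$\kappa\,\mathbb E_kY_k^2\lesssim L\,\mathbb E_kZ\lesssim DL+c\,\eta\bar{\mathcal Q}.$$
For small $c$, the terms $O(c)\eta\bar{\mathcal Q}$ add up to at most $\frac12\eta\bar{\mathcal Q}$. Applying (4) and $\bar{\mathcal Q}\ge\frac b4\|d\|^2$ gives
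$$\mathbb E_k\,e^{\kappa Y_k}\le\exp\big(\kappa(\Phi_k-\alpha_k\|d_k\|^2)\big),\qquad \alpha_k=\frac{\eta b}8,\quad \Phi_k=\frac{C_0DL^3}{c}, \tag{10}$$
where $C_0$ is an absolute constant. Here $\alpha_k<1$. For large $K$,
$$\frac{\alpha_kr^2}2=\frac{c\,\tau^4}{256\,D^2N^3Ln^2}=\frac{cK^4DL^5}{256}\ge\Phi_k. \tag{11}$$

### B.4 The good events persist

Fix $k\ge1$. We bound the probability that $\mathcal E_{k-1}$ holds and one of the three conditions fails at $k$.

**Condition (E1).** By (10) and (11), Lemma 6 applies to $V_j=\|d_j\|^2$. The failure probability is at most $e^{-4L_k}$.

**Condition (E2).** Fix $\sigma$, and let $x_j$ be the $\sigma$-entry of $X_j$. For $j<k$, on $\mathcal E_j$, we have $\gamma_k|x_j|\le\gamma_j\|X_j\|\le\frac12$ by B.1. Since $e^{-x-x^2}\le1-x$ for $|x|\le\frac12$, the product
$$\prod_{j<k}\mathbb 1_{\mathcal E_j}\exp\big(\gamma_k(\mathbb E_jx_j-x_j)-\gamma_k^2x_j^2\big)$$
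has expectation at most 1. So on $\mathcal E_{k-1}$, outside an event of probability $e^{-4L_k}$,
$$\sum_{j<k}(\mathbb E_jx_j-x_j)\le\gamma_k\sum_{j<k}x_j^2+\frac{4L_k}{\gamma_k}\le(w_{k,\sigma}-b_k)+\frac{b_k}4 .$$
This is (E2) at coordinate $\sigma$.

**Condition (E3).** For $j<k$ we have $8\gamma_j/b_k\le8D\gamma_j/b_j=\kappa_j$. So (10) applies at step $j$ with $\kappa=8\gamma_j/b_k$, and the product
$$\prod_{j<k}\mathbb 1_{\mathcal E_j}\exp\big(8\gamma_j(Y_j-\Phi_j)/b_k\big)$$
has expectation at most 1. On $\mathcal E_{k-1}$, outside an event of probability $e^{-4L_k}$, we therefore have $\sum_{j<k}\gamma_j(Y_j-\Phi_j)\le L_kb_k/2$.

Since $\gamma_j$ decreases and $d_0=0$, summation by parts gives $\sum_{j<k}\gamma_j(\|d_{j+1}\|^2-\|d_j\|^2)\ge0$. Also,
$$\sum_{j<k}\gamma_j\Phi_j\lesssim\sum_{j<k}\frac{(DN)^{1/4}L_j^{5/2}}{cK\sqrt{n_j}}\lesssim\frac{\tau_kL_k}{cK^2}.$$
For large $K$, these bounds give $\sum_{j<k}\gamma_j\|X_j\|^2\le\tau_kL_k$. Hence
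$$\|w_k\|_1=\tau_k+\sum_{j<k}\gamma_j\|X_j\|^2\le2\tau_kL_k .$$

**Union bound.** The probability that some $\mathcal E_k$ fails is at most
$$(N+2)\sum_{k\ge1}e^{-4L_k}\le\frac{(N+2)\,\delta}{3t_0^3}\le\delta .$$

### B.5 The exploitability bound

Suppose that every $\mathcal E_k$ holds. By B.1 and Lemma 5(a), $t\cdot\mathrm{gap}(\theta_t)\lesssim\tau_tL_t$ for all $t\ge0$. By (7), also $t_0\cdot\mathrm{gap}(\theta_t)\le2\tau_tL_t$. Adding the two,
$$\mathrm{gap}(\theta_t)\lesssim\frac{\tau_tL_t}{n_t}=K(DN)^{3/4}\sqrt{\frac{\log^5(n_t/\delta)}{n_t}} .$$
For $t\ge e^5$, replacing $n_t$ by $t$ only increases the right side. For $1\le t<e^5$, the theorem follows from $\mathrm{gap}\le2$. ∎

## C Proof of Theorem 2

Let $H(\theta)=\mathbb E_{P_\theta}[U\Psi]$. The field (2) with $\omega=k$, $\tau=0$ and $w=b_k\mathbf 1$ is
$$G_k(\theta)=kH(\theta)+b_kS^\top\mathbf 1 .$$
The schedule satisfies $k_0\le Nb_k\le n_k$ and $0\le b_{k+1}-b_k\lesssim b_k/n_k$.

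Put $V_k=\|G_k(\theta_k)\|^2$, $r_k=b_k/2$ and $\kappa_k=8L_k/r_k^2$. Then $r_k$ increases, $\kappa_k$ decreases, and $V_0=0$ by Lemma 3(d). Let $\mathcal E_k$ be the event that $V_j\le r_j^2$ for all $j\le k$. Fix $k$, work on $\mathcal E_k$, and drop the subscript $k$ from the parameters. Write $G=G_k(\theta_k)$. The slack at $\theta_k$ is at least $b/2$ in every coordinate.

**Smoothness.** Let primes denote derivatives along a unit vector $v$. Then $\pi_s'=C_sv$ and $\|\pi_s''\|_1\le2v^\top C_sv$. By (1),
$$|(\log P_\theta(z))'|\le\sqrt{2D},\qquad |(\log P_\theta(z))''|\le1 .$$
Likewise, the first two derivatives of $\Psi(z)$ and of $S_\sigma$ have norm at most 2. Using $Nb\le n$, at every $\theta$ we get
$$\|H\|\lesssim\sqrt D,\qquad \|H'\|\lesssim D,\qquad \|G_k'\|\lesssim Dn,\qquad \|G_k''\|\lesssim D^{3/2}n .$$

**One step.** The step $\Delta=\theta_{k+1}-\theta_k$ satisfies $\mathbb E_k\Delta=\eta G$ and $\|\Delta\|\lesssim\eta\sqrt D\,n$. Put $\zeta=D^{3/2}n^2\eta$. From the definition of $\eta$ and $b\le n$,
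$$\eta b^2\le\zeta\le\frac{cb}L,\qquad \zeta^2=\frac{c\,\eta b^3}L,\qquad \eta b=\frac{cK^4DN}{n}<1 .$$
Write
$$G_{k+1}(\theta_{k+1})-G=\nabla G_k(\theta_k)\Delta+e_1+e_2,$$
where $e_1$ is the Taylor remainder of $G_k$ and $e_2=(G_{k+1}-G_k)(\theta_{k+1})$. The linear term has norm $O(\zeta)$, and
$$\|e_1\|\lesssim D^{5/2}n^3\eta^2\le c\,\eta b^2 .$$

To bound $e_2$, note that $nH(\theta_k)=G-bS^\top\mathbf 1+k_0H(\theta_k)$ has norm $O(\sqrt D\,Nb)$. Also, $\|H(\theta_{k+1})-H(\theta_k)\|\lesssim\zeta/n\le b/n$. Therefore, for $K^4\ge c^{-2}$,
$$\|e_2\|\le\|H(\theta_{k+1})\|+(b_{k+1}-b)\,\|S^\top\mathbf 1\|\lesssim\frac{\sqrt D\,Nb}{n}\le\frac{\eta b^2}{cK^4}\le c\,\eta b^2 .$$
In particular, $\|G_{k+1}(\theta_{k+1})-G\|\lesssim\zeta$.

**Drift.** Let $Y=V_{k+1}-V_k$. The vector $G$ is centered, so Lemmas 4 and 3(b) give $G^\top\nabla G_k(\theta_k)\,G\le-\frac b2V_k$. Hence
$$\mathbb E_kY\le-\eta bV_k+O(c\,\eta b^3),\qquad |Y|\lesssim b\zeta .$$
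Let $0<\kappa\le\kappa_k$. For small $c$ we have $|\kappa Y|\le1$, and $\kappa\,\mathbb E_kY^2\lesssim L\zeta^2=c\,\eta b^3$. By (4), again for small $c$,
$$\mathbb E_ke^{\kappa Y}\le\exp\big(\kappa\,\eta b\,(r^2/2-V_k)\big).$$
Lemma 6 with $\alpha_k=\eta_kb_k$ shows that all the events $\mathcal E_k$ hold, except with probability at most $\sum_{k\ge1}e^{-4L_k}\le\delta$.

**The exploitability bound.** On that event, Lemma 5(a) gives $k\cdot\mathrm{gap}(\theta_k)\le Nb_k$. Also, $k_0\cdot\mathrm{gap}(\theta_k)\le2Nb_k$. Therefore
$$\mathrm{gap}(\theta_k)\le\frac{3Nb_k}{n_k}=3KDN^{5/4}\Big(\frac{\log(n_k/\delta)}{n_k}\Big)^{1/4}.$$
For $k\ge3$, replacing $n_k$ by $k$ only increases the right side. For $k\le2$, the theorem follows from $\mathrm{gap}\le2$. ∎
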